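\documentclass[12pt,leqno]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,paralist,booktabs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\setdefaultenum{\upshape (i)}{}{}{}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Un}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\real}[1]{[\![#1]\!]}
\newcommand{\Nt}{\widetilde\nabla}
\newcommand{\Rt}{\widetilde R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Kc}[1]{\mathcal K_{#1}}
\newcommand{\Cc}[1]{\mathcal C_{#1}}
\newcommand{\Wc}[1]{\mathcal W_{#1}}
\newcommand{\cyc}{\mathfrak S}
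\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\checkmark}

\begin{document}
\title{All Linear Curvature Identities of\\ (Special) Almost Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\textbf{Abstract.}
We determine the linear span of the Riemannian curvature tensors in each
Gray--Hervella class and each of the corresponding classes of
$\SU(n)$-structures, in every dimension, and in all $128$ classes of
$\SU(3)$-structures. This replaces the formula-dependent tables of
Falcitelli, Farinola \& Salamon and of Mart\'\i n Cabrera \& Swann by
intrinsic and optimal ones. We also prove that $d^2\omega=0$ and $d^2\Psi=0$
account for every relation between the intrinsic torsion and its derivative,
and we characterise the tensors that occur as the curvature at a point of an
almost K\"ahler, balanced or semi-K\"ahler manifold.\par}

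\section{Introduction}

Tricerri and Vanhecke \cite{TV} split the space $\cR$ of algebraic curvature
tensors of a Hermitian vector space into irreducible $\Un(n)$-modules. In
general dimensions there are ten, three of which make up the space $\cK$ of
K\"ahler curvature tensors. Falcitelli, Farinola and Salamon \cite{FFS}
expressed the other seven components of the curvature $R$ of an almost
Hermitian manifold through the intrinsic torsion $\xi=\xi_1+\dots+\xi_4$ of
Gray and Hervella \cite{GH} and the minimal connection $\Nt$. Their tables
record which of the tensors $\Nt\xi_i$ and $\xi_i\odot\xi_j$ enter each
component, and recover many identities of Gray \cite{Gray1}.

Mart\'\i n Cabrera and Swann \cite{MS} extended the tables to special almost
Hermitian manifolds, which carry a complex volume form $\Psi$ and have a fifth
torsion component $\eta$. They discovered that the entries depend on the
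formula used for $R$, and gave a partial explanation by means of the identity
$d^2\omega=0$ for the K\"ahler form. Further consequences of this identity are
in \cite{MC}. In dimension six, curvature formul\ae\ and counts of
second-order invariants may be found in \cite{BV,FFLMS}.

Blanks in such a table prove curvature identities, but a tick does not
disprove one. Terms may cancel, and since many torsion conditions are
overdetermined, a value allowed by the algebra need not occur on any manifold.
For example, both formul\ae\ of \cite[Table~4.2]{MS} for the component $\Cc6$
have ticks against $\Nt\xi_1$, $\Nt\xi_4$ and $\xi_1\odot\xi_4$, yet this
component vanishes in the class $\Wc1+\Wc4$. The converse results that we know
of concern K\"ahler manifolds \cite{BGM}, Hermitian manifolds \cite{BGKN} and
unrestricted almost Hermitian manifolds \cite{BGKNW}.

Our aim is to find, for each torsion class, the exact subspace of $\cR$ spanned
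by the curvature tensors of its members, or equivalently all of its linear
curvature identities. The answer is given by Theorems \ref{thm:high},
\ref{thm:six} and \ref{thm:four}. For $2n\geqslant6$, just six of the sixteen
Gray--Hervella classes satisfy any such identity. For $2n\geqslant8$, the
condition $\eta=0$ produces further identities in just five classes. In
dimension six, eight of the finer $\SU(3)$-classes of \cite{CS} satisfy an
identity tying a part of the Weyl tensor to the Ricci tensor.

The identities listed for the sixteen classes go back to
\cite{Gray1,Gray2,FFS}, with one addition. This is the theorem of Ignatochkina
\cite{Ign} that for $2n\geqslant6$ a manifold of class $\Wc1+\Wc4$ is locally
conformal to a nearly K\"ahler one; the six-dimensional case is due to
Butruille \cite{But}. As the general case is still listed as open in
\cite{MC}, we include a short proof. What is new is that the lists are
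complete, together with the additional identities in dimension six.

We fix notation in \S\ref{sec:prelim} and derive the identities in
\S\ref{sec:formulae}. The examples of \S\ref{sec:examples} show that there are
no others, and the two are combined in \S\ref{sec:high} for $2n\geqslant8$ and
in \S\ref{sec:low} for dimensions six and four. In \S\ref{sec:exterior} we find
all relations between the torsion and its derivative, which completes the
explanation begun in \cite[\S6]{MS}. Lastly, \S\ref{sec:point} determines the
set of curvature tensors itself, rather than its span, for almost K\"ahler,
balanced and semi-K\"ahler manifolds. We do not solve this non-linear problem
for every class.

\section{Preliminaries}\label{sec:prelim}

Let $(M,I,\inp\cdot\cdot)$ be almost Hermitian of dimension $2n\geqslant4$,
with Levi-Civita connection $\nabla$ and minimal connection $\Nt=\nabla+\xi$,
where $\xi_X=-\frac12I\nabla_XI$. As in \cite{MS}, we put
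$R_{X,Y}=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$ and
$R(X,Y,Z,W)=\inp{R_{X,Y}Z}W$. For an orthonormal basis $E_\alpha$,
\[
 \Ric(X,Y)=\sum R(X,E_\alpha,Y,E_\alpha),\quad
 \Ric^*(X,Y)=\sum R(X,E_\alpha,IY,IE_\alpha).
\]
The traces of these are $s$ and $s^*$, and $\Ric^*_{AH}$ is the skew-symmetric
part of $\Ric^*$.

We extend tensors complex linearly and use frames $e_1,\dots,e_n$ of $T^{1,0}$
with $\inp{e_i}{\bar e_j}=\delta_{ij}$. An index $\bar j$ refers to
$\bar e_j$, a capital index may be of either type, and an index after a
semicolon denotes a $\Nt$-derivative. \emph{Only the letters $m$ and $p$ are
summed when repeated.} Cyclic sums are written $\cyc$.

The torsion has components $\xi_{Ajk}=\inp{\xi_Ae_j}{e_k}
=-\inp{\nabla_Ae_j}{e_k}$, skew in $j,k$, and their conjugates. The tensors
$\xi_{ijk}$ form $\Wc1+\Wc2$, where $\Wc1$ is the totally skew part and $\Wc2$
is the kernel of $\cyc$. The tensors $\xi_{\bar ijk}$ form $\Wc3+\Wc4$, where
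$\Wc3$ is given by $\xi_{\bar mjm}=0$ and $\Wc4$ by
\begin{equation}\label{eq:W4}
 \xi_{\bar ijk}=\delta_{ij}a_k-\delta_{ik}a_j
\end{equation}
for a real one-form $a$. Multiplying the metric by $e^{2f}$ adds to $\xi$ the
element of $\Wc4$ with $a=df$. One has $\xi_4=0$ if and only if
$d\omega^{n-1}=0$. For $n=2$, the modules $\Wc1$ and $\Wc3$ are zero.

If $M$ has a unit $(n,0)$-form $\Psi$, then $\Nt\Psi=\mu\otimes\Psi$ for an
imaginary one-form $\mu$. This is equivalent to the component $\eta\in\Wc5$ of
the intrinsic $\SU(n)$-torsion; in particular, $\eta=0$ means $\mu=0$.

In the notation of \cite{FFS,MS}, the decomposition of \cite{TV} is
\[
 \cR=\cK+\Kc{-1}+\Kc{-2}+\Cc4+\Cc5+\Cc6+\Cc7+\Cc8,\qquad
 \cK=\Cc3+\Kc1+\Kc2 .
\]
Here $\Cc4=0$ for $n\leqslant3$, and $\Kc{-2}=\Cc7=0$ for $n=2$. The non-zero
summands are pairwise inequivalent, except that
$\Kc1\cong\Kc{-1}\cong\mathbb R$ and $\Kc2\cong\Kc{-2}\cong\mathfrak{su}(n)$.
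The space $\cK$ is given by $R_{ABkl}=0$. The three blocks
\[
 R_{ijkl},\qquad R_{\bar ijkl},\qquad R_{\bar i\bar jkl}
\]
represent $\Cc5$, $\Cc6+\Cc7+\Cc8$ and $\Kc{-1}+\Kc{-2}+\Cc4$ respectively.
They range independently over all tensors, skew in the first and in the last
pair of indices, that satisfy
\begin{equation}\label{eq:B}
 \cyc_{ijk}R_{ijkl}=0,\qquad \cyc_{jkl}R_{\bar ijkl}=0,\qquad
 R_{\bar i\bar jkl}=\overline{R_{\bar k\bar lij}} .
\end{equation}
Put $Q_{i\bar j}=R_{\bar j\bar mim}$, $T_{ij}=R_{\bar mijm}$ and
$r_{i\bar j}=\Ric^*_{i\bar j}$. The definitions and the Bianchi identity give
\begin{equation}\label{eq:traces}
\begin{aligned}
 \Ric_{i\bar j}&=r_{i\bar j}+2Q_{i\bar j},&\qquad
 r_{i\bar j}&=-R_{i\bar jm\bar m},\\
 \Ric_{ij}&=-T_{ij}-T_{ji},&
 \Ric^*_{ij}&=T_{ij}-T_{ji}=R_{ijm\bar m}.
\end{aligned}
\end{equation}
The components in $\Kc{-1}$, $\Kc{-2}$, $\Cc6$ and $\Cc8$ are measured by
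$\tr Q=\frac14(s-s^*)$, the trace-free part $Q_0$, $\Ric^*_{ij}$ and
$\Ric_{ij}$ respectively. A non-zero proper submodule of $\Kc1+\Kc{-1}$ is
defined by one real linear relation between $\tr r$ and $\tr Q$. For
$n\geqslant3$, the same holds for $\Kc2+\Kc{-2}$ with $r_0$ and $Q_0$.

The modules $\Cc7$ and $\Cc4$ are the trace-free parts of their blocks, which
gives two tests. If the $\Cc7$-component vanishes, then $R_{\bar ijij}$ is
independent of $i\ne j$. If the $\Cc4$-component vanishes, then the numbers
$\kappa_{ij}=R_{\bar i\bar jij}$, $i\ne j$, have the form $c_i+c_j$. Note also
that $\Cc4,\dots,\Cc7$ do not occur in $S^2T^*M$, so they belong to the Weyl
tensor and their vanishing is conformally invariant.

For $S\subset\{1,2,3,4\}$, a manifold is of \emph{class}
$\Wc S=\sum_{i\in S}\Wc i$ if $\xi\in\Wc S$ everywhere. Let $\cR_S\subset\cR$
be the span of the curvature tensors of all such manifolds, complete or not, at
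all points and in all unitary frames. Since $\Psi$ always exists locally,
$\cR_S$ is also the span for the $\SU(n)$-class $\Wc S+\Wc5$. Let $\cR_S^0$ be
the span for the $\SU(n)$-class $\Wc S$, in which $\eta=0$. We may multiply
$\Psi$ by a constant phase, so $\cR^0_S$ is a $\Un(n)$-module, as is $\cR_S$.
Both increase with $S$, and $\cR_S^0\subset\cR_S$.

\section{Curvature formul\ae}\label{sec:formulae}

We begin with the formul\ae\ of \cite{FFS,MS} in complex notation.

\begin{lemma}\label{lem:basic}
On an almost Hermitian manifold,
\begin{align}
 R_{ijkl}&=\xi_{jkl;i}-\xi_{ikl;j}+(\xi_{ijm}-\xi_{jim})\xi_{\bar mkl},
 \label{eq:R1}\\
 R_{\bar ijkl}&=\xi_{jkl;\bar i}-\xi_{\bar ikl;j}
   +\xi_{\bar ijm}\xi_{\bar mkl}-\xi_{j\bar i\bar m}\xi_{mkl},\label{eq:R2}\\
 R_{\bar i\bar jkl}&=\xi_{\bar jkl;\bar i}-\xi_{\bar ikl;\bar j}
   +(\xi_{\bar i\bar j\bar m}-\xi_{\bar j\bar i\bar m})\xi_{mkl}.\label{eq:R3}
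\end{align}
If the manifold is special, then also
\begin{equation}\label{eq:R4}
 R_{ABm\bar m}=d\mu_{AB}+\xi_{Bmp}\xi_{A\bar m\bar p}
   -\xi_{Amp}\xi_{B\bar m\bar p}.
\end{equation}
In particular, when $\eta=0$,
\begin{equation}\label{eq:star}
 r_{i\bar j}=\xi_{imp}\overline{\xi_{jmp}}
   -\xi_{\bar jmp}\overline{\xi_{\bar imp}},\qquad
 \Ric^*_{ij}=\xi_{jmp}\overline{\xi_{\bar imp}}
   -\xi_{imp}\overline{\xi_{\bar jmp}}.
\end{equation}
\end{lemma}

\begin{proof}
The curvature $\Rt$ of $\Nt$ satisfies
\[
 R_{X,Y}=\Rt_{X,Y}-[\xi_X,\xi_Y]+(\Nt_X\xi)_Y-(\Nt_Y\xi)_X
   +\xi_{\xi_XY-\xi_YX}.
\]
The first two terms lie in $\mathfrak u(n)$ and the others in
$\mathfrak u(n)^\perp$. Now use $\xi_Ae_j=\xi_{Ajm}\bar e_m$ and the fact that
the trace of $\Rt$ on $T^{1,0}$ is $d\mu$.
\end{proof}

\begin{lemma}[Ignatochkina \cite{Ign}]\label{lem:14}
If $n\geqslant3$ and $M$ is of class $\Wc1+\Wc4$, then the one-form $a$ of
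\eqref{eq:W4} is closed. Thus $M$ is locally conformal to a manifold of class
$\Wc1$.
\end{lemma}

\begin{proof}
Write $\psi_{ijk}=\xi_{ijk}$ and $\beta=da$. Insert \eqref{eq:R1} in the first
equation of \eqref{eq:B} and make the fourth argument equal to the first. This
gives
\begin{equation}\label{eq:killing}
 (\Nt_X\psi)(X,Y,Z)=-2a(X)\psi(X,Y,Z),\qquad X,Y,Z\in T^{1,0}.
\end{equation}
Fix a point $o$. A conformal change preserves $\beta$ and rescales $\psi$, so
we may assume that $a=0$ at $o$. There \eqref{eq:R2} and \eqref{eq:B} give
\begin{equation}\label{eq:psibar}
 R_{\bar ijkl}=\psi_{jkl;\bar i}-\delta_{ik}a_{l;j}+\delta_{il}a_{k;j},\qquad
 \psi_{jkl;\bar i}=-\tfrac13\cyc_{jkl}\,\delta_{ij}\beta_{kl}.
\end{equation}
We evaluate on $(e_1,e_2,e_3)$, at $o$, the Ricci identity
\[
 \Nt^2_{e_1,e_2}\psi-\Nt^2_{e_2,e_1}\psi
 =-\Rt_{e_1,e_2}\psi-2\psi_{12m}\Nt_{\bar e_m}\psi .
\]
By \eqref{eq:killing}, the left side is $-2\beta_{12}\psi_{123}$. Since
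$[\xi_{e_1},\xi_{e_2}]=0$ at $o$, we have
$\Rt_{e_1,e_2}e_j=-R_{\bar mj12}e_m$. By \eqref{eq:psibar}, the tensor
$R_{\bar ij12}$ vanishes for $j\leqslant3<i$, and
$\sum_{j\leqslant3}R_{\bar jj12}=-\frac43\beta_{12}$. So the two terms on the
right are $\frac43\beta_{12}\psi_{123}$ and $\frac23\beta_{12}\psi_{123}$.
Hence $\beta_{12}\psi_{123}=0$ in every unitary frame.

By Gram--Schmidt, the polynomial $\beta(X,Y)\psi(X,Y,Z)$ vanishes identically
on $T^{1,0}$. So at each point either $\beta^{2,0}$ or $\psi$ is zero. If
$\beta^{2,0}\ne0$ at $o$, then $\psi$ vanishes near $o$, which contradicts
\eqref{eq:psibar} because $n\geqslant3$. Thus $\beta^{2,0}=0$.

Finally, at $o$, equation \eqref{eq:R3} and the last equation of \eqref{eq:B}
give $\beta_{\bar ik}+\delta_{ik}\beta_{\bar jj}=0$ whenever $j\ne i,k$. As
$n\geqslant3$, this forces $\beta^{1,1}=0$.
\end{proof}

\begin{lemma}\label{lem:upper}
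\begin{enumerate}
\item In the class $\Wc1$, the components in $\Cc5,\dots,\Cc8$ vanish. So does
that in $\Cc4$ if $n=4$, and that in $\Kc{-2}$ if $n=3$. If $\eta=0$, then
$\Ric=5\Ric^*$.
\item For $n\geqslant3$, the components in $\Cc5$, $\Cc6$, $\Cc7$ vanish in the
class $\Wc1+\Wc4$. So does that in $\Cc4$ if $n=4$ or $\xi_1=0$.
\item In the class $\Wc3+\Wc4$, the component in $\Cc5$ vanishes. In the class
$\Wc3$, so do those in $\Kc{-1}$ and $\Cc6$, and
$\Ric_{ij}=-2\xi_{\bar mip}\xi_{\bar pjm}$.
\item In the class $\Wc2$, we have
$R_{\bar i\bar jkl}=-\overline{\xi_{mij}}\xi_{mkl}$. If $\eta=0$, then
$s+s^*=0$.
\item If $\eta=0$, then $\Ric^*_{AH}=0$ in the classes $\Wc1+\Wc2$ and
$\Wc3+\Wc4$, and for $n=3$ also in the class $\Wc1+\Wc3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:killing}, $\psi_{jkl;i}$ is totally skew, and so it vanishes
by \eqref{eq:R1} and \eqref{eq:B}. Also $\psi_{jkl;\bar i}=0$ by
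\eqref{eq:psibar}. Thus the first two blocks vanish and
$R_{\bar i\bar jkl}=2\overline{\psi_{ijm}}\psi_{klm}$. For $n\leqslant4$ the
form $\psi$ is decomposable, so in a suitable frame the third block is diagonal
with $\kappa_{12}=\kappa_{13}=\kappa_{23}$ as its only non-zero entries. For
$n=3$, $Q$ is then scalar. For $n=4$, the block is the pure trace tensor with
$(c_i)$ proportional to $(1,1,1,-1)$. If $\eta=0$, then \eqref{eq:star} gives
$Q=2r$.

(ii) Use (i), Lemma~\ref{lem:14} and conformal invariance.

(iii) The first claim is clear from \eqref{eq:R1}. If $\xi_{\bar mjm}=0$, then
\eqref{eq:R3} gives $\tr Q=0$, and \eqref{eq:R2} gives
$T_{ij}=\xi_{\bar mip}\xi_{\bar pjm}$, which is symmetric.

(iv) Here $\xi_{ijm}-\xi_{jim}=-\xi_{mij}$, which gives the formula. If
$\eta=0$, then $\tr r=\sum|\xi_{ijk}|^2=-\tr Q$.

(v) The first two cases are immediate from \eqref{eq:star}. In the third,
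$\xi_{ijk}=\lambda\epsilon_{ijk}$ and $\xi_{\bar ijk}=B_{im}\epsilon_{mjk}$
with $B$ symmetric, where $\epsilon$ is the alternating symbol. So
$\xi_{jmp}\overline{\xi_{\bar imp}}=2\lambda\overline{B_{ij}}$ is symmetric.
\end{proof}

We shall need one way of recognising that $\eta=0$.

\begin{lemma}\label{lem:eta}
Let $\Phi$ be a nowhere zero $(n,0)$-form such that $d\Phi$ has no
$(n,1)$-part. Then $\Psi=\Phi/|\Phi|$ has $\eta=0$ if and only if
$e_j(\log|\Phi|)=\xi_{\bar mjm}$ for all $j$.
\end{lemma}

\begin{proof}
We have $\Nt\Phi=\nu\otimes\Phi$ with $\nu=d\log|\Phi|+\mu$. The torsion of
$\Nt$ is $\xi_XY-\xi_YX$, so the $(n,1)$-part of $d\Phi$ has coefficients
$\nu_{\bar j}-\xi_{m\bar j\bar m}$. These vanish, and $\mu=0$ if and only if
its $(0,1)$-part is zero.
\end{proof}

\section{Examples}\label{sec:examples}

Most of our examples come from the metrics
\begin{equation}\label{eq:diag}
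 \sum_{j=1}^n e^{2u_j}\bigl(e^{2v_j}dx_j^2+e^{-2v_j}dy_j^2\bigr),
\end{equation}
where $u_j$ and $v_j$ are functions of $x_1,\dots,x_n$ vanishing at the origin.
Functions that are not specified are zero, and curvature is evaluated at the
origin. Let $X_j$, $Y_j$ be the unit vectors along $\partial/\partial x_j$,
$\partial/\partial y_j$. Put $IX_j=Y_j$ and $e_j=(X_j-\ii Y_j)/\sqrt2$, and
take $\Psi$ with $\Psi(e_1,\dots,e_n)$ a positive constant. Write $\partial_k$
for $\partial/\partial x_k$.

For any metric $\sum e^{2h_\alpha}dz_\alpha^2$, the unit coordinate vectors
satisfy $\nabla_{E_\alpha}E_\beta=E_\beta(h_\alpha)E_\alpha$ for
$\alpha\ne\beta$. It follows that, up to skew-symmetry and conjugation, the
only non-zero torsion components of \eqref{eq:diag} are
\begin{equation}\label{eq:diagtors}
\begin{gathered}
 \xi_{jjk}=e_k(v_j),\qquad \xi_{\bar jjk}=e_k(u_j)\qquad(j\ne k),\\
 \mu=-\ii\sum_jX_j(u_j-v_j)\inp{Y_j}\cdot .
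\end{gathered}
\end{equation}
So $\xi_1=0$ always, and $\eta=0$ when $\partial_j(u_j-v_j)=0$ for each $j$.
Moreover $\xi_4=0$ when $\sum_{j\ne k}\partial_ku_j=0$ for each $k$, and
$\xi_3=0$ when each $\partial_ku_j$ is independent of $j\ne k$.

A metric $dx_1^2+\sum e^{2h_\alpha(x_1)}dz_\alpha^2$ has diagonal curvature
operator, with sectional curvatures
\begin{equation}\label{eq:sec}
 K(X_1,E_\alpha)=-h_\alpha''-h_\alpha'^2,\qquad
 K(E_\alpha,E_\beta)=-h_\alpha'h_\beta'.
\end{equation}
Suppose that $u_1=v_1=0$ and that the other functions depend only on $x_1$.
Then $\eta=0$, and for distinct $j,k\geqslant2$ we obtain
\begin{equation}\label{eq:diagcurv}
\begin{aligned}
 R_{1j1j}=R_{\bar1j1j}&=-\tfrac12v_j''-u_j'v_j',&\qquad
 R_{\bar kjkj}&=-u_k'v_j',\\
 \kappa_{1j}=R_{\bar j1j1}&=-\tfrac12(u_j''+u_j'^2+v_j'^2),&
 \kappa_{jk}&=-u_j'u_k'.
\end{aligned}
\end{equation}
For all $j$, we have $\Ric_{jj}=2R_{\bar mjmj}$. The matrices $Q$ and $r$ are
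diagonal, with $Q_{j\bar j}=\sum_{k\ne j}\kappa_{jk}$ and, by \eqref{eq:star},
$r_{j\bar j}=v_j'^2-u_j'^2$.

\begin{lemma}\label{lem:ex1}
For $n\geqslant2$:
\begin{enumerate}
\item $\cR^0_\emptyset=\Cc3$ and $\cR_\emptyset=\cK$;
\item $\cR_2^0=\{R:\Ric^*_{AH}=0,\ s+s^*=0\}$;
\item $\cR_3^0\supset\cK+\Kc{-2}+\Cc4+\Cc7+\Cc8$, provided $n\geqslant3$;
\item $\cR_4^0\supset\cK+\Kc{-1}+\Kc{-2}+\Cc8$.
\end{enumerate}
\end{lemma}

\begin{proof}
A submodule containing a tensor contains its isotypic components. So it is
enough to exhibit non-zero components, and to rule out linear relations in the
two isotypic summands of multiplicity two.

(i) Use the product of the Eguchi--Hanson metric with $\C^{n-2}$, and then
$\C P^1\times\C^{n-1}$.

(ii) One inclusion is in Lemma~\ref{lem:upper}. For the other, take
$v_2=x_1+x_1^2$. Then $R_{1212}=\Ric_{11}=-1$, which gives $\Cc5$ and $\Cc8$.
For $n\geqslant3$, $R_{\bar1212}\ne R_{\bar3232}$ gives $\Cc7$. For
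$n\geqslant4$, $\kappa_{12}+\kappa_{34}\ne\kappa_{13}+\kappa_{24}$ gives
$\Cc4$. Also $r=\diag(0,1,0,\dots)$ and $Q=-\frac12\diag(1,1,0,\dots)$. Thus
$\tr r\ne0$ and $r_0\ne0$, and for $n\geqslant3$ the matrices $r_0$ and $Q_0$
are linearly independent.

(iii) Take $u_2=-u_3=x_1^2$. Then $r=0$ and $Q=\diag(0,-1,1,0,\dots)$.
Moreover $R_{\bar2121}\ne R_{\bar3131}$ and, for $n\geqslant4$,
$\kappa_{12}+\kappa_{34}\ne\kappa_{13}+\kappa_{24}$. Next take
$u_2=-u_3=x_1$. Then $r=-\diag(0,1,1,0,\dots)$, $\tr Q=0$ and $\Ric_{11}=-2$.

(iv) Take $u_2=\dots=u_n=x_1^2$. Then $r=0$, $Q=-\diag(n-1,1,\dots,1)$ and
$\Ric_{11}\ne0$. Next take $u_2=\dots=u_n=x_1$, for which
$r=-\diag(0,1,\dots,1)$.
\end{proof}

\begin{lemma}\label{lem:ex2}
The module $\Cc6$ is contained in $\cR^0_{24}$, $\cR_2$ and $\cR_{34}$, and for
$n\geqslant3$ in $\cR^0_{23}$.
\end{lemma}

\begin{proof}
When $\eta=0$, equations \eqref{eq:star} and \eqref{eq:diagtors} give
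\[
 \Ric^*_{12}=\partial_2v_1\,\partial_1u_2-\partial_1v_2\,\partial_2u_1.
\]
Take $v_1=x_2$ and, if $n\geqslant3$, $v_3=-x_2$. With $u_2=-u_3=x_1$ the class
is $\Wc2+\Wc3$, and with $u_2=\dots=u_n=x_1$ it is $\Wc2+\Wc4$. In both cases
$\eta=0$ and $\Ric^*_{12}=1$. Multiplying the second metric by $e^{-2x_1}$
gives one of class $\Wc2$ whose $\Cc6$-component is still non-zero.

At a zero of $\xi$, equations \eqref{eq:traces} and \eqref{eq:R2} give
\begin{equation}\label{eq:atzero}
 \Ric^*_{12}=\xi_{\bar m12;m}-\xi_{m12;\bar m}.
\end{equation}
This equals $\frac12$ for the Hermitian structure with $u_1=x_1x_2$.
\end{proof}

The next lemma uses two familiar homogeneous structures.

\begin{lemma}\label{lem:ex3}
Let $n\geqslant3$. Then $\cR_1^0$ consists of all tensors satisfying the
identities of Lemma~\ref{lem:upper}(i), and $\Cc5\subset\cR^0_{13}$.
\end{lemma}

\begin{proof}
The product of the nearly K\"ahler $S^6$ with $\C^{n-3}$ has $\eta=0$, and
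$Q=2r$ is a positive multiple of $\diag(1,1,1,0,\dots)$. For $n\geqslant5$ it
has $\kappa_{12}+\kappa_{45}\ne\kappa_{14}+\kappa_{25}$. Together with
Lemma~\ref{lem:ex1}(i), this proves the first claim.

On the product $S^3\times S^3$ of unit spheres, let $X_j$ and $Y_j$ be the same
left-invariant orthonormal frame on the two factors, and put $IX_j=Y_j$. The
resulting $\SU(3)$-structure is homogeneous and invariant under diagonal
conjugation, which acts through $\mathrm{SO}(3)\subset\SU(3)$. Hence $\mu=0$,
and $\xi_{ijk}$, $\xi_{\bar ijk}$ are constant multiples of $\epsilon_{ijk}$.
So the class is $\Wc1+\Wc3$, whilst $R_{1212}=\frac12$. Now take the product
with $\C^{n-3}$.
\end{proof}

The last example is obtained by deforming $S^6$. It uses Hitchin's observation
\cite{Hit} that a complex volume form in dimension six is determined by its real
part. For closed three-forms used in this way, compare \cite{Bry2,Don}.

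\begin{lemma}\label{lem:ex4}
For $n\geqslant4$, the module $\Cc6$ is contained in $\cR^0_{13}$. For $n=3$,
it is contained in $\cR^0_{134}$ and in $\cR_{13}$.
\end{lemma}

\begin{proof}
The nearly K\"ahler $S^6$ has a $(3,0)$-form $\Phi_0$ of constant length with
$d\Phi_0=\ii\omega_0^2$. Choose coordinates $x$ centred at a point $o$, and put
$\phi=x_1^3$. The tangent space at $\Phi_0$ to the decomposable complex
three-forms is $\Lambda^{3,0}+\Lambda^{2,1}$, and taking real parts maps this
isomorphically to the real three-forms. By the inverse function theorem, the
closed form $\operatorname{Re}\Phi_0+d(\phi\omega_0)$ is, near $o$, the real
part of a decomposable form
\[
 \Phi=\Phi_0+2\,\partial\phi\wedge\omega_0+O(|x|^3).
\]
Here $\partial$ and $\bar\partial$ refer to the original structure.

Let $I$ be the almost complex structure for which $\Phi$ has type $(3,0)$. The
form $d\Phi$ is imaginary and has type $(3,1)+(2,2)$, so it has type $(2,2)$.
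Near $o$ it therefore equals $\ii\omega^2$ for a unique real $(1,1)$-form
$\omega$ close to $\omega_0$. This defines an almost Hermitian metric $g$.
Since $d\omega^2=0$, we have $\xi_4=0$. The $(2,2)$-part of $d\Phi$ is
equivalent to the Nijenhuis tensor, so to $\xi_1+\xi_2$, and the multiples of
$\omega^2$ correspond to $\Wc1$. Thus $g$ is of class $\Wc1+\Wc3$ and
$\xi_1\ne0$.

Differentiating the expansion of $\Phi$ gives
$\omega=\omega_0+\ii\partial\bar\partial\phi+O(|x|^2)$. Hence
$\omega^3=(1+cx_1+O(|x|^2))\omega_0^3$ with $c\ne0$. On the other hand,
$\Phi\wedge\bar\Phi=(1+O(|x|^2))\Phi_0\wedge\bar\Phi_0$. So $f=\log|\Phi|$ has
$df\ne0$ at $o$.

Let $v$ be any function on this six-manifold. On the product with $\C^{n-3}$,
consider the metric $g'=e^{2f}g+e^{2v}\sum|dz_\alpha|^2$ and the form
$\Phi'=\Phi\wedge dz_4\wedge\dots\wedge dz_n$. In the rescaled frame, the
torsion components are given, for $i,j,k\leqslant3<\alpha$, by
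\[
 e^f\xi'_{ijk}=\xi_{ijk},\qquad
 e^f\xi'_{\bar ijk}=\xi_{\bar ijk}+\delta_{ij}f_k-\delta_{ik}f_j,\qquad
 e^f\xi'_{\bar\alpha\alpha k}=v_k ,
\]
where $f_k=e_k(f)$ and $v_k=e_k(v)$. Thus $\xi'_2=0$ and
$e^f\xi'_{\bar mjm}=-2f_j-(n-3)v_j$. Up to a constant,
$\log|\Phi'|=-2f-(n-3)v$, so Lemma~\ref{lem:eta} gives $\eta'=0$. By
\eqref{eq:star} and the computation in Lemma~\ref{lem:upper}(v), the metric
$g'$ has
\[
 \Ric^*_{ij}=-4e^{-2f}\xi_{ijm}f_{\bar m}\qquad(i,j\leqslant3),
\]
which is a non-zero form at $o$. If $n\geqslant4$, the choice $v=-2f/(n-3)$
makes $\xi'_4=0$. If $n=3$, then $g'$ has class $\Wc1+\Wc3+\Wc4$ and is
conformal to $g$.
\end{proof}

\section{High dimensions}\label{sec:high}

We can now give the optimal form of the tables for $2n\geqslant8$.

\begin{theorem}\label{thm:high}
Let $2n\geqslant8$ and $S\subset\{1,2,3,4\}$.
\begin{enumerate}
\item The curvature tensors of the almost Hermitian manifolds of class $\Wc S$,
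and those of the special almost Hermitian manifolds of class $\Wc S+\Wc5$, span
exactly the sum of $\cK$ and the modules ticked in Table~\ref{tab:high}.
\item The curvature tensors of the special almost Hermitian manifolds of class
$\Wc S$ span exactly the subspace of this sum defined by the last column.
\end{enumerate}
\end{theorem}

\begin{table}[tp]
\centering\small
\begin{tabular}{lcccccccl}
\toprule
$2n\geqslant8$&$\Kc{-1}$&$\Kc{-2}$&$\Cc4$&$\Cc5$&$\Cc6$&$\Cc7$&$\Cc8$
 &Further identities if $\eta=0$\\
\midrule
$\{0\}$     &  &  &  &  &  &  &  &$\Ric=0$\\
$\Wc1$      &\T&\T&$\T^*$&&&&    &$\Ric=5\Ric^*$\\
$\Wc2$      &\T&\T&\T&\T&\T&\T&\T&$\Ric^*_{AH}=0$, $s+s^*=0$\\
$\Wc3$      &  &\T&\T&  &  &\T&\T&none\\
$\Wc4$      &\T&\T&  &  &  &  &\T&none\\
\midrule
$\Wc1+\Wc2$ &\T&\T&\T&\T&\T&\T&\T&$\Ric^*_{AH}=0$\\
$\Wc1+\Wc4$ &\T&\T&$\T^*$&&&&\T  &none\\
$\Wc3+\Wc4$ &\T&\T&\T&  &\T&\T&\T&$\Ric^*_{AH}=0$\\
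\midrule
other eight &\T&\T&\T&\T&\T&\T&\T&none\\
\bottomrule
\multicolumn{9}{r}{\footnotesize $^*$only for $2n\geqslant10$}
\end{tabular}
\caption{The span of the curvature tensors in each class}\label{tab:high}
\end{table}

\begin{proof}
The spans are contained in the stated spaces by Lemmas \ref{lem:upper} and
\ref{lem:ex1}(i). We prove the opposite inclusions, beginning with $\eta=0$.

Lemmas \ref{lem:ex1} and \ref{lem:ex3} give the first five rows. The rows for
$\Wc1+\Wc4$ and $\Wc3+\Wc4$ describe the spaces $\cR^0_1+\cR^0_4$ and
$\cR^0_3+\cR^0_4$. Each of $\cR_1^0$, $\cR_3^0$ and $\cR_4^0$ contains a tensor
of $\Kc1+\Kc{-1}$ with $s+s^*\ne0$, so its sum with $\cR_2^0$ contains every
summand except $\Cc6$. This settles $\Wc1+\Wc2$. With Lemma~\ref{lem:ex2}, it
also gives $\cR^0_{23}=\cR^0_{24}=\cR$.

The sum $\cR_1^0+\cR_3^0$ contains every summand except $\Cc5$ and $\Cc6$.
These two are supplied by Lemmas \ref{lem:ex3} and \ref{lem:ex4}, so
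$\cR^0_{13}=\cR$. Each remaining set $S$ contains $\{1,3\}$, $\{2,3\}$ or
$\{2,4\}$. This proves (ii).

For (i), note that $\cR_S\supset\cK+\cR_S^0$. This sum is already the stated
space, except that it lacks $\Cc6$ for the classes $\Wc2$, $\Wc1+\Wc2$ and
$\Wc3+\Wc4$. In these cases $\Cc6$ is supplied by Lemma~\ref{lem:ex2}.
\end{proof}

\section{Low dimensions}\label{sec:low}

\subsection{Six dimensions}

Under $\SU(3)$ the summands of $\cR$ stay irreducible, and there is one new
equivalence, $\Cc5\cong\Cc8$. In a special unitary frame, write
\[
 \xi_{ijk}=A_{i\bar m}\epsilon_{mjk},\qquad t=\tr A,\qquad
 A_0=A-\tfrac t3\,\mathrm{Id}.
\]
Then $t$ represents $\xi_1$ and $A_0$ represents $\xi_2$. The Hermitian and
skew-Hermitian parts give the splittings $\Wc i=\Wc i^++\Wc i^-$, $i=1,2$, of
\cite{CS}. We attach the sign $+$ to the Hermitian parts; replacing $\Psi$ by
$\ii\Psi$ exchanges the signs. The seven modules $\Wc1^\pm$, $\Wc2^\pm$,
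$\Wc3$, $\Wc4$, $\Wc5$ give $128$ classes, and we take spans over special
unitary frames. The identity
\begin{equation}\label{eq:tie}
 \Ric_{11}=\mp2\,\overline{R_{2323}}\qquad
 \text{in every special unitary frame}
\end{equation}
defines the graph of an $\SU(3)$-isomorphism $\Cc5\to\Cc8$.

\begin{theorem}\label{thm:six}
Let $2n=6$.
\begin{enumerate}
\item The spaces $\cR_S$ and $\cR^0_S$ are given by Table~\ref{tab:high}
without the column $\Cc4$, and with two changes. The class $\Wc1$ has no tick
for $\Kc{-2}$, and the class $\Wc1+\Wc3$ has the further identity
$\Ric^*_{AH}=0$ if $\eta=0$.
\item For the eight classes in Table~\ref{tab:six}, the span of the curvature
tensors is defined by the identities ticked there.
\item Each of the other $120$ classes has the same span as the smallest class
$\Wc S$ or $\Wc S+\Wc5$ containing it.
\end{enumerate}
\end{theorem}

\begin{table}[tp]
\centering
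\begin{tabular}{lcccc}
\toprule
$2n=6$, $\eta=0$&$\Ric^*_{AH}=0$&\eqref{eq:tie}&$r_0=2Q_0$&$s+s^*=0$\\
\midrule
$\Wc2^\pm$              &\T&\T&\T&\T\\
$\Wc1^\mp+\Wc2^\pm$     &\T&\T&\T&  \\
$\Wc1^\pm+\Wc2^\pm$     &\T&\T&  &  \\
$\Wc1^++\Wc1^-+\Wc2^\pm$&\T&\T&  &  \\
\bottomrule
\end{tabular}
\caption{Identities of the exceptional $\SU(3)$-classes}\label{tab:six}
\end{table}

\begin{proof}
(i) The proof of Theorem~\ref{thm:high} applies, with the cases $n=3$ of Lemmas
\ref{lem:upper}, \ref{lem:ex3} and \ref{lem:ex4}.

(ii) We treat the upper signs, so $\xi_{\bar ijk}=0$, $\eta=0$ and $A_0$ is
Hermitian. The first and last columns come from Lemma~\ref{lem:upper}.
Equations \eqref{eq:R1} and \eqref{eq:R2} give
\[
 R_{2323}=A_{3\bar1;2}-A_{2\bar1;3},\qquad
 \Ric_{11}=-2(A_{1\bar3;\bar2}-A_{1\bar2;\bar3}).
\]
Only $A_0$ enters these expressions, and \eqref{eq:tie} follows.

Equation \eqref{eq:R3} gives
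$R_{\bar i\bar jkl}=\epsilon_{ijm}\epsilon_{klp}F_{mp}$ with
$F=\bar tA-A^*A$, so $Q=(\tr F)\mathrm{Id}-F$. By \eqref{eq:star}, $r=2AA^*$.
Since $A$ is normal,
\begin{equation}\label{eq:rQ}
 r_0-2Q_0=2\bar tA_0 .
\end{equation}
The left side is Hermitian. If $t$ is imaginary or zero, the right side is
skew-Hermitian, and both vanish. This gives the third column.

For the converse, \eqref{eq:diagtors} shows that the metric \eqref{eq:diag} has
$A$ Hermitian when $\sum_{j\ne k}\partial_kv_j=0$ for each $k$. So
$v_2=-v_3=x_1+x_1^2$ gives a structure of class $\Wc2^+$. It has
$r=\diag(0,1,1)$, $\Ric_{11}=-2$ and $R_{\bar1212}\ne R_{\bar3232}$. Together
with $\Cc3$, its curvature generates the whole space defined by the first row.

The sphere $S^6$ lies in $\Wc1^+$ or in $\Wc1^-$, according to the choice of
$\Psi$, and it has $s+s^*\ne0$. This gives the second row. For the last two
rows, use the Iwasawa group (cf.\ \cite{AGS}) with the left-invariant structure
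whose only non-zero brackets are $[e_1,e_2]=-\bar e_3$ and its conjugate.
Koszul's formula gives $\xi_{\bar ijk}=0$, $\mu=0$ and
$A=\frac12\diag(1,1,-1)$. The class is $\Wc1^++\Wc2^+$, and $r_0\ne2Q_0$ by
\eqref{eq:rQ}.

(iii) Suppose first that the class contains both or neither of $\Wc2^\pm$. It
can then differ from the class $\Wc S$ or $\Wc S+\Wc5$ only by lacking one of
$\Wc1^\pm$. In the examples of Lemmas \ref{lem:ex3} and \ref{lem:ex4}, the
function $t$ has constant argument, so a constant change of phase puts $\xi_1$
in either of $\Wc1^\pm$. The proof of (i) therefore still applies. The
equivalence $\Cc5\cong\Cc8$ does no harm, because $S^3\times S^3$ was used only
when $\cR_3^0$ had already supplied $\Cc8$.

Otherwise we may assume that the class contains $\Wc2^+$ and one of $\Wc3$,
$\Wc4$, $\Wc5$. We must show that the span is $\cR$. It contains $\cK$, by
Lemma~\ref{lem:ex1}, and the space in the first row of Table~\ref{tab:six}.
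Hence it contains $\Kc{-1}$, $\Kc{-2}$, $\Cc7$ and the graph \eqref{eq:tie}. It
contains $\Cc6$, because the three examples in the first paragraph of the proof
of Lemma~\ref{lem:ex2} have $A$ Hermitian.

It remains to find a tensor violating \eqref{eq:tie}. For $\Wc3$ and $\Wc4$,
Lemma~\ref{lem:ex1} provides $\Cc8$. For $\Wc5$, take $u_1=-v_1=\frac12x_1$ and
$v_2=-v_3=x_1$, which has class $\Wc2^++\Wc5$. From \eqref{eq:sec} we find
$\Ric_{33}=1$ and $R_{1212}=\frac12$. So \eqref{eq:tie}, with the upper sign,
fails in the frame $e_3,e_1,e_2$.
\end{proof}

\subsection{Four dimensions}

Here we use the classes formed from $\Wc2$, $\Wc4$ and $\Wc5$, and do not
consider the alternative splitting $\xi=\xi_++\xi_-$ of \cite{MS}.

\begin{theorem}\label{thm:four}
Let $2n=4$. Then $\cR_\emptyset=\cK$, $\cR_4=\Cc5^\perp$ and
$\cR_2=\cR_{24}=\cR$. For $\eta=0$, we have $\cR^0_\emptyset=\Cc3$,
\[
 \cR^0_2=\{R:\Ric^*_{AH}=0,\ s+s^*=0\},\quad
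 \cR^0_4=(\Cc5+\Cc6)^\perp,\quad \cR^0_{24}=\cR .
\]
\end{theorem}

\begin{proof}
As $\Wc3=0$, the upper bounds follow from parts (iii)--(v) of
Lemma~\ref{lem:upper}. The lower bounds follow from Lemmas \ref{lem:ex1} and
\ref{lem:ex2}, as in the proof of Theorem~\ref{thm:high}.
\end{proof}

\begin{remark}
The equality $\cR^0_{24}=\cR$ corrects Remark~5.3(d) of the preprint \cite{MS},
according to which $\eta=0$ would force the $\Cc6$-component to vanish in
dimension four. The metric
$e^{2x_2}dx_1^2+e^{-2x_2}dy_1^2+e^{2x_1}(dx_2^2+dy_2^2)$ of
Lemma~\ref{lem:ex2} has $\eta=0$, but
$\Ric^*(X_1,X_2)=-\Ric^*(X_2,X_1)=1$ at the origin.
\end{remark}

\section{Relations from the exterior algebra}\label{sec:exterior}

We now find all the relations that make the tables of \cite{FFS,MS} ambiguous.
Let $G$ be $\Un(n)$ or $\SU(n)$, with Lie algebra $\mathfrak g$. Write $\zeta$
for the intrinsic $G$-torsion and $\nabla^G$ for the minimal $G$-connection.
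Lemma~\ref{lem:basic} expresses the projection of $R$ to
$\Lambda^2\otimes\mathfrak g^\perp$ as a tensor $P(\zeta,\nabla^G\zeta)$, which
is the skew part of $\nabla^G\zeta$ plus terms quadratic in $\zeta$.

For a $G$-invariant form $\varphi$, we have $\nabla\varphi=-\zeta\varphi$, so
the skew part of $\nabla^2\varphi$ is $-P\varphi$. Thus $d^2\varphi$, written in
terms of $\zeta$ and $\nabla^G\zeta$, is a multiple of the alternation of
$P\varphi$. The $(n-1,3)$-part of $d^2\Psi$ involves only $\xi$ and $\Nt\xi$,
and so makes sense for $G=\Un(n)$ too. The argument below is modelled on
Bryant's discussion of second-order invariants in \cite{Bry1}.

\begin{theorem}\label{thm:jets}
Let $\zeta\in T^*\otimes\mathfrak g^\perp$ and
$\dot\zeta\in T^*\otimes T^*\otimes\mathfrak g^\perp$, and put
$P=P(\zeta,\dot\zeta)$. The following are equivalent.
\begin{enumerate}
\item Some $G$-structure has intrinsic torsion $\zeta$ and derivative
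$\nabla^G\zeta=\dot\zeta$ at a point.
\item $P$ is the projection of some $R\in\cR$.
\item The expressions for $d^2\omega$ and $d^2\Psi$ vanish, where for
$G=\Un(n)$ only the $(n-1,3)$-part of $d^2\Psi$ is used.
\end{enumerate}
Moreover, any $R$ as in (ii) may be prescribed as the curvature in (i).
\end{theorem}

\begin{proof}
By \S\ref{sec:prelim}, condition (ii) says that $P$ satisfies \eqref{eq:B} and,
for $G=\SU(n)$, that
\begin{equation}\label{eq:extra}
 P_{ijm\bar m}=P_{\bar mijm}-P_{\bar mjim}.
\end{equation}
Indeed, $R_{i\bar jm\bar m}$ can be adjusted freely by adding an element of
$\Kc1+\Kc2$.

The $(2,0)$-part of $P_{AB}\omega$ is a non-zero multiple of $\ii P_{ABkl}$.
So the $(3,1)$- and $(2,2)$-parts of $d^2\omega=0$ are the second and third
equations of \eqref{eq:B}, and the $(4,0)$-part follows from the first. If
$\theta^j$ is the dual coframe, then $P_{AB}\bar\Psi$ is a combination, with
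non-zero coefficients, of $P_{ABm\bar m}\bar\Psi$ and
$P_{ABmp}\,\theta^m\wedge(\bar e_p\lrcorner\bar\Psi)$. Hence the
$(3,n-1)$-part of $d^2\bar\Psi=0$ is the first equation of \eqref{eq:B}. The
only other part, of type $(2,n)$, is a non-trivial linear relation between the
two sides of \eqref{eq:extra}. It holds for all $R\in\cR$, so it is
\eqref{eq:extra} itself. Thus (ii) and (iii) are equivalent.

Clearly (i) implies (ii). Conversely, take a metric on a neighbourhood of
$0\in\mathbb R^{2n}$ with curvature $R$ at $0$, and an orthonormal frame whose
connection form vanishes at $0$. Rotate the frame by $\exp(L_1+L_2)$, where
$L_k$ is a $\mathfrak g^\perp$-valued homogeneous polynomial of degree $k$. The
new frame defines a $G$-structure, whose intrinsic torsion is minus the
$\mathfrak g^\perp$-part of the connection form. Its value at $0$ is $-dL_1$,
which we take to be $\zeta$.

The term $L_2$ changes the frame by $O(|x|^2)$ and the connection form by
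$dL_2+O(|x|^2)$. It therefore changes $\nabla^G\zeta$ at $0$ by minus the
Hessian of $L_2$, an arbitrary element of $S^2T^*\otimes\mathfrak g^\perp$. So
we can match the symmetric part of $\dot\zeta$. The skew parts then agree as
well, because both give the same $P$.
\end{proof}

By a \emph{formula} for a component of $R$ we mean a $\Un(n)$-equivariant linear
function of $(\Nt\xi,\xi\odot\xi)$ that equals this component on every almost
Hermitian manifold.

\begin{corollary}
The formul\ae\ for $\Cc5$, $\Cc7$ and $\Cc8$ are unique. For $n\geqslant3$, any
two formul\ae\ for $\Cc6$ differ by a complex multiple of the
$\real{\lambda^{2,0}}$-part of $d^2\omega$. Any two formul\ae\ for $\Kc{-1}$,
$\Kc{-2}$ or $\Cc4$ differ by a real multiple of the corresponding part of
$d^2\omega$.
\end{corollary}

\begin{proof}
The equations \eqref{eq:B} for $P$ define a linear map from pairs
$(\Nt\xi,\xi\odot\xi)$ to
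\[
 \mathcal B=\real{\lambda^{3,0}\otimes\lambda^{1,0}}+\real{\lambda^{3,1}}
   +[\lambda^{2,2}],
\]
and this map is already surjective on the first argument. By
Theorem~\ref{thm:jets}, the pairs occurring on manifolds span its kernel. So
the difference of two formul\ae\ factors through $\mathcal B$. For
$n\geqslant3$, the module $\mathcal B$ is the sum of $\Lambda^4$ and the
irreducible module of highest weight $(2,1,1,0,\dots,0)$; for $n=2$ it is
trivial of dimension one. It does not contain $\Cc5$, $\Cc7$ or $\Cc8$, and it
contains each of the other modules named once. Now apply Schur's lemma.
\end{proof}

\section{Curvature at a point}\label{sec:point}

For Hermitian manifolds, every element of $\cR_{34}$ is the curvature at a point
of some example \cite{BGKN}. The analogous statement fails for some other
classes, but in three important cases the exact answer can be given.

\begin{theorem}\label{thm:point}
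Let $R\in\cR$.
\begin{enumerate}
\item $R$ occurs at a point of an almost K\"ahler manifold (class $\Wc2$) if and
only if $R_{\bar i\bar jkl}=-\overline{\xi_{mij}}\xi_{mkl}$ for some
$\xi\in\Wc2$. For $n=2$, this means $s\leqslant s^*$.
\item For $n\geqslant4$, $R$ occurs at a point of a balanced manifold (class
$\Wc3$) if and only if its components in $\Kc{-1}$, $\Cc5$ and $\Cc6$ vanish.
For $n=3$, there is exactly one more condition: the matrix $(\Ric_{ij})$ must
not have rank two.
\item For $n\geqslant3$, every $R$ occurs at a point of a semi-K\"ahler manifold
(class $\Wc1+\Wc2+\Wc3$).
\end{enumerate}
\end{theorem}

\begin{proof}
Fix one of the three classes, and let $\mathcal L$ be the set of its curvature
tensors at zeros of $\xi$. We claim that if $R$ occurs in the class and
$R'\in\mathcal L$, then so does $R+cR'$ for every real $c$, with the same value
of $\xi$.

Take coordinates in which the structures $(g,\omega)$ and $(g',\omega')$
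realising $R$ and $R'$ equal the standard $(g_0,\omega_0)$ at the origin. In
the balanced case, take them holomorphic. As $\xi'=0$ at the origin, we may
assume that $g'$ and $\omega'$ have no linear Taylor terms. Let $g_2'$ and
$\omega_2'$ be their quadratic terms. Put $\ell=1$ in case (i) and $\ell=n-1$
otherwise, and define $\hat\omega$ near the origin by
\[
 \hat\omega^\ell=\omega^\ell+c\,\ell\,\omega_0^{\ell-1}\wedge\omega_2'.
\]
The last term is closed, being $c$ times the quadratic term of $\omega'^\ell$.
Also $\hat\omega=\omega+c\omega_2'+O(|x|^3)$, so $g+cg_2'$ is compatible with
$\hat\omega$ up to $O(|x|^3)$. Polar decomposition gives an exactly compatible
metric $\hat g=g+cg_2'+O(|x|^3)$. In the balanced case $\hat\omega$ has type
$(1,1)$, and we define $\hat g$ using the given complex structure instead. The
new structure lies in the class, has the same $1$-jet as the old one, and has
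curvature $R+cR'$ at the origin. This proves the claim. In particular,
$\mathcal L$ is a $\Un(n)$-submodule, and it contains $\cK$.

In cases (i) and (ii), every value of $\xi$ in the relevant module occurs. For
(i), keep $\omega=\omega_0$ and let the compatible metric have an arbitrary
linear term. For (ii), add to $\omega_0^{n-1}$ an arbitrary closed real
$(n-1,n-1)$-form with linear coefficients. In each case $\xi$ at the origin
depends linearly and equivariantly on these data. It is not always zero, by
\eqref{eq:diagtors}, and $\Wc2$ and $\Wc3$ are irreducible.

(i) The condition is necessary by Lemma~\ref{lem:upper}(iv). By
\eqref{eq:diagcurv}, the metric with $v_2=x_1^2$ shows that $\mathcal L$
contains $\Cc5$, $\Cc7$ and $\Cc8$. By \eqref{eq:atzero}, the metric with
$v_1=x_1x_2$ shows that it contains $\Cc6$. So $\mathcal L$ contains every
tensor whose third block is zero, and the claim gives sufficiency.

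(ii) The metric with $u_2=-u_3=x_1^2$ shows that $\mathcal L$ contains
$\Kc{-2}+\Cc4+\Cc7$. In view of Lemma~\ref{lem:upper}(iii), it remains to
decide which symmetric matrices have the form $\xi_{\bar mip}\xi_{\bar pjm}$
with $\xi\in\Wc3$. Regard $\xi$ as a skew bracket
$[e_j,e_k]=\xi_{\bar mjk}e_m$ on $\C^n$ with $\tr\ad=0$; the Jacobi identity is
not required. The matrix is then the Killing form. The set of these forms is
$\mathrm{GL}(n,\C)$-invariant, so only the rank matters.

For $n=3$, write $\xi_{\bar ijk}=B_{im}\epsilon_{mjk}$ with $B$ symmetric. The
Killing form is $-2$ times the adjugate of $B$, so the possible ranks are $0$,
$1$ and $3$. A bracket on $\C^n$, $n\geqslant3$, extends to $\C^{n+1}$ by
$[e_{n+1},x]=Nx$ for any $N\in\mathfrak{sl}(n,\C)$. Taking $N=0$ preserves the
rank. The matrices $N$ with $\tr(N\ad x)=0$ for all $x$ form a space of
dimension at least $n^2-1-n>\frac12(n^2-1)$, so one of them has $\tr N^2\ne0$.
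This choice raises the rank by one. Hence all ranks occur for $n\geqslant4$.

(iii) By the proofs of (i) and (ii), $\mathcal L$ contains every summand except
$\Kc{-1}$. The function $s-s^*$ is positive on $S^6\times\C^{n-3}$, negative in
the example of Lemma~\ref{lem:ex1}(ii), and zero on $\C^n$. By rescaling it
takes every real value, and the claim completes the proof.
\end{proof}

\end{document}
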